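\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Orientational order in the quantum plaquette orbital model\\ down to zero temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the quantum plaquette orbital model on the square lattice. Biskup and Koteck\'y proved that this model has orientational long-range order at large inverse temperature $\beta$ for classical spins, and for quantum spins of magnitude $S\ge c\beta^2$. We remove the link between $S$ and $\beta$: there are constants $S_0$ and $\beta_0$ such that the order is present for all $S\ge S_0$ and all $\beta\ge\beta_0$, ground states included. In this whole range the system undergoes a first-order transition when its two couplings become equal. At zero temperature the order is selected from a continuum of classical ground states by zero-point motion alone, which we control by an explicit sum of squares. The same method proves order, and a first-order quantum phase transition, in the two-dimensional compass model with large fixed spin. The case $S=1/2$ remains open.
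\end{abstract}

\section{Introduction}

In a Mott insulator with orbital degeneracy, the exchange between two ions depends on the bond that joins them. The resulting pseudospin Hamiltonians couple a different spin component over each type of bond; see \cite{NvdB} for a review. Their symmetries are discrete, yet their classical ground states often come in continuous families. Any order at low temperature must then be selected by fluctuations. This effect, called order by disorder \cite{Villain,Shender,Henley}, has two forms. Thermal fluctuations favor the states with the largest spin-wave entropy, and quantum fluctuations favor those with the smallest zero-point energy.

The thermal form was established for classical orbital models in \cite{NBCB,BCN}. Biskup, Chayes and Starr \cite{BCS} carried such results over to quantum spins of magnitude $S$, in particular in the compass and 120-degree models. Their theory requires $\beta\ll\sqrt S$, where the system is still essentially classical. The rigorous results known to us at lower temperatures concern other settings, such as quantum perturbations of discrete classical systems \cite{KU}, or compass models with added biquadratic terms whose ground states can be found exactly \cite{Pandey}.

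\subsection{The plaquette orbital model}

Call the edge $\{r,r+e_i\}$ of $\mathbb Z^2$ an $x$-edge if $r_i$ is even and a $z$-edge if $r_i$ is odd. The $x$-edges form disjoint unit squares, the $x$-plaquettes, and so do the $z$-edges. Each site lies in one plaquette of each kind. Put a spin of magnitude $S\in\{\frac12,1,\frac32,\dots\}$ at each site and set
\[
\hbar:=[S(S+1)]^{-1/2},\qquad (X_r,Y_r,Z_r):=\hbar\,(S^x_r,S^y_r,S^z_r).
\]
These operators have norm at most one and obey
\begin{equation}\label{comm}
[X_r,Y_r]=i\hbar Z_r,\quad [Y_r,Z_r]=i\hbar X_r,\quad [Z_r,X_r]=i\hbar Y_r,\quad X_r^2+Y_r^2+Z_r^2=1 .
\end{equation}
On the $N\times N$ torus $\T_N$, with $N$ always a multiple of $4$, the plaquette orbital model (POM) has the Hamiltonian
\begin{equation}\label{ham}
\mathcal H_N(J_1,J_2):=-J_1\sum_{\la r,r'\ra_x}X_rX_{r'}-J_2\sum_{\la r,r'\ra_z}Z_rZ_{r'},\qquad J_1,J_2>0 .
\end{equation}

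The model was introduced and simulated by Wenzel and Janke \cite{WJ}. Biskup and Koteck\'y \cite{BK} showed that for $J_1=J_2$ every constant configuration in the $xz$-plane is a classical ground state, but that at low positive temperature the classical spins align with the $x$-axis or with the $z$-axis. Using \cite{BCS}, they obtained the same orientational long-range order (OLRO) for quantum spins when
\begin{equation}\label{old}
\beta\ge\beta_0\quad\text{and}\quad S\ge c\beta^2 .
\end{equation}
(They normalize \eqref{ham} by $S^2$ in place of $S(S+1)$. This only rescales $\beta$ by a factor between $1$ and $3$.)

\subsection{Goals and outline}

For a given spin, \eqref{old} is a bounded window of inverse temperatures. It gives no information on the low-temperature limit or on the ground states of any one quantum system. Our goal is to replace it by
\[
\beta_0\le\beta\le\infty\quad\text{and}\quad S\ge S_0 .
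\]
This cannot come from a sharper comparison with the classical Gibbs measure, because for $\beta\gg S$ it is zero-point energy that selects the order.

As in \cite{BK}, we end with a Peierls argument based on chessboard estimates, but its inputs are different. The first is an operator inequality which gives the zero-point energy and shows that any other orientation raises it. The second is a pair of matching bounds on the entropy of the soft modes, which carries us through the crossover at $\beta\approx S$. The third is a trace inequality that turns free-energy bounds into large-deviation bounds uniformly in $\beta$.

The results are stated in Sect.~\ref{s2}. Sect.~\ref{s3} treats the zero-point energy, Sect.~\ref{s4} contains the remaining estimates, and Sect.~\ref{s5} completes the proofs. Sect.~\ref{s6} discusses plaquette energies and open questions.

\section{Rigorous results}\label{s2}

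\subsection{Ground states}

We first record that linear spin-wave theory, expanded about a coordinate axis, gives the correct ground-state energy to first order.

\begin{theorem}\label{T:energy}
For the POM, as $S\to\infty$ and uniformly in $N$,
\[
N^{-2}\min\operatorname{spec}\mathcal H_N(1,1)=-1+\frac{2+\sqrt2}{4}\,\hbar+o(\hbar).
\]
\end{theorem}

\subsection{Orientational order}

Let $\la\cdot\ra_{N,\beta}$ be the Gibbs state of \eqref{ham}. Its limit $\la\cdot\ra_{N,\infty}$ as $\beta\to\infty$ is the uniform mixture of the ground states. Our main result is the following.

\begin{theorem}\label{T:main}
For every $\delta>0$ there are $\beta_0,S_0<\infty$ with the following property. Consider the POM with $J_1=J_2=J$, $S\ge S_0$ and $\beta_0\le\beta J\le\infty$. Then for all $N\ge N_0(\delta,S)$ and all distinct $r,r'\in\T_N$,
\begin{gather}
\la X_r^2X_{r'}^2\ra_{N,\beta}\ge\tfrac12-\delta,\qquad
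\la Z_r^2Z_{r'}^2\ra_{N,\beta}\ge\tfrac12-\delta,\label{lro1}\\
\la X_{r'}^2Z_r^2\ra_{N,\beta}\le\delta,\qquad \la Y_r^2\ra_{N,\beta}\le\delta .\label{lro2}
\end{gather}
\end{theorem}

Since \eqref{old} forces $S\ge c\beta_0^2$, this contains the quantum OLRO theorem of \cite{BK}.

To describe the phases, let $f(J_1,J_2):=-\lim_N(\beta N^2)^{-1}\log\Tr e^{-\beta\mathcal H_N(J_1,J_2)}$. For $\beta=\infty$, let $f$ be the ground-state energy per site. An \emph{equilibrium state} is a state of the infinite system that is invariant under shifts by $(2\mathbb Z)^2$ and minimizes the free energy per site (the energy per site if $\beta=\infty$). We use the following standard facts \cite{Israel,BR}. The minimum equals $f$, which is concave in $(J_1,J_2)$. The minimizers form a nonempty compact convex set whose extreme points are ergodic. A limit of equilibrium states along converging couplings is an equilibrium state.

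Given $\delta$, call a state $\omega$ \emph{$x$-ordered} if $\omega(X_r^2)\ge1-\delta$ for all $r$, and \emph{$z$-ordered} if $\omega(Z_r^2)\ge1-\delta$ for all $r$.

\begin{theorem}\label{T:phases}
For every $\delta\in(0,\frac12)$ there are $\beta_0,S_0<\infty$ such that the following holds for the POM whenever $S\ge S_0$ and $\beta_0\le\beta J\le\infty$.
\begin{enumerate}
\item[(1)] For all $\lambda\ge0$,
\[
f(J+\lambda,J)=f(J,J+\lambda)\le f(J,J)-(1-\delta)\lambda,\qquad f(J+\lambda,J+\lambda)\ge f(J,J)-\lambda .
\]
In particular, $f$ is not differentiable at $(J,J)$.
\item[(2)] If $J_1>J_2=J$, then every equilibrium state is $x$-ordered, and
\[
\liminf_{N\to\infty}\,\min_{r\ne r'}\,\la X_r^2X_{r'}^2\ra_{N,\beta}\ge1-\delta .
\]
If $J_2>J_1=J$, the same holds with $x$ and $z$ exchanged.
\item[(3)] If $J_1=J_2=J$, then there is an $x$-ordered and a $z$-ordered ergodic equilibrium state. If also $\beta<\infty$, then every ergodic equilibrium state is $x$-ordered or $z$-ordered.
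\end{enumerate}
\end{theorem}

At $\beta=\infty$, part (1) is a first-order quantum phase transition. The last assertion of (3) is the quantum counterpart of a dichotomy that \cite{BK} proves for classical spins.

\subsection{The compass model}

The compass model is \eqref{ham} with the horizontal edges as $x$-edges and the vertical edges as $z$-edges. Its OLRO was proved in \cite{BCS} for $1\ll\beta\ll\sqrt S$. A first-order transition in its ground state has been observed numerically for $S=\frac12$ \cite{ODV}.

\begin{theorem}\label{T:compass}
Theorems \ref{T:main} and \ref{T:phases} hold for the compass model, with the condition on the temperature replaced by $\beta_0S\le\beta J\le\infty$.
\end{theorem}

\section{Ground states}\label{s3}

We treat both models together unless we say otherwise, and we take $J=1$ by scaling. The letters $C,c$ denote positive absolute constants that may change from line to line; any dependence is shown by a subscript.

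Every site meets two edges of each type, so \eqref{comm} gives
\begin{equation}\label{H}
H:=N^2+\mathcal H_N(1,1)=\sum_rY_r^2+\frac12\sum_{\la r,r'\ra_x}(X_r-X_{r'})^2+\frac12\sum_{\la r,r'\ra_z}(Z_r-Z_{r'})^2\ \ge0.
\end{equation}
We use two kinds of symmetry. The reflections in horizontal and vertical lines between sites preserve the edge types, and the group they generate is transitive on sites. The \emph{exchange symmetry} swaps $J_1$ and $J_2$. It consists of the rotation $(X,Y,Z)\mapsto(Z,-Y,X)$ together with the shift by $(1,1)$ for the POM, or with the diagonal reflection for the compass model.

The lack of order will be measured by
\begin{equation}\label{W}
w(u,v):=u^2(1-v^2)+v^2(1-u^2),\qquad W:=\sum_{\la r,r'\ra}w(Z_r,Z_{r'}),
\end{equation}
where the sum is over all edges. Note that $0\le w\le1$ on $[-1,1]^2$, so $0\le W\le2N^2$.

For $\alpha=x,z$ the $\alpha$-edges form disjoint cycles of length $\ell$, where $\ell=4$ for the POM and $\ell=N$ for the compass model. An $x$-cycle and a $z$-cycle share at most one site. Let $\Pi^\alpha$ be the transition matrix of the simple random walk along the $\alpha$-edges, and put $K^\alpha:=(1-\Pi^\alpha)^{1/2}$. We have $\sqrt{1-u}=1-\sum_{n\ge1}c_nu^n$ with $c_n>0$, $c_1=\frac12$ and $\sum_n c_n=1$. Hence
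\begin{equation}\label{K}
\sum_{r'}|K^\alpha_{rr'}|\le2,\qquad |K^\alpha_{rr'}|\ge\tfrac14\ \text{ if $\la r,r'\ra$ is an $\alpha$-edge}.
\end{equation}
All diagonal entries of $K^\alpha$ are equal to
\[
k:=\frac1\ell\sum_{j=1}^\ell\sqrt{1-\cos(2\pi j/\ell)}\le1 .
\]
For the POM, $k=(2+\sqrt2)/4$. For the compass model, $k\to2\sqrt2/\pi$ as $N\to\infty$. With $\xi_r:=\sum_{r'}K^x_{rr'}X_{r'}$ and $\zeta_r:=\sum_{r'}K^z_{rr'}Z_{r'}$, formula \eqref{H} reads
\[
H=\sum_r(Y_r^2+\xi_r^2+\zeta_r^2).
\]
We split the vector $(\xi_r,\zeta_r)$ into its components across and along the spin at $r$:
\[
A_r:=X_r\zeta_r-Z_r\xi_r,\qquad B_r:=Z_r\zeta_r+X_r\xi_r=B_r^* .
\]
The operator $Y_r+iA_r$ then plays the role of the annihilation operator in the usual factorization of a harmonic oscillator.

\begin{lemma}\label{L:sos}
For every $r$ we have $(1+3\hbar)(Y_r^2+\xi_r^2+\zeta_r^2)\ge\hbar k+\frac12B_r^2-\frac12\hbar^2$.
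\end{lemma}

\begin{proof}
Drop the index $r$. From \eqref{comm},
\[
[\zeta,X]=i\hbar kY,\quad[\xi,Z]=-i\hbar kY,\quad[Y,\zeta]=i\hbar kX,\quad[Y,\xi]=-i\hbar kZ .
\]
It follows that $A^*=A+2i\hbar kY$ and $[Y,A]=i\hbar\,(k(1-Y^2)-B)$. Therefore
\[
0\le(Y+iA)^*(Y+iA)=(1+3\hbar k)Y^2+A^*A-\hbar k+\hbar B .
\]
Expanding the squares and using $\|Y\|\le1$, we also get
\[
A^*A+B^*B=\zeta(1-Y^2)\zeta+\xi(1-Y^2)\xi+i\hbar(\zeta Y\xi-\xi Y\zeta)\le(1+\hbar)(\xi^2+\zeta^2).
\]
So the left side in the lemma is at least $\hbar k-\hbar B+B^2$. Finally, $\hbar B\le\frac12B^2+\frac12\hbar^2$.
\end{proof}

The term $B_r^2$ is responsible for the selection. By the uncertainty principle it can be much smaller than $\hbar$ only if the spins are close to an axis.

\begin{prop}\label{P:zero}
For all $\kappa\in[0,1]$,
\[
H-\kappa\hbar W\ge\hbar N^2\bigl(k-C\kappa^2-C\hbar^{1/2}\bigr).
\]
\end{prop}

\begin{proof}
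Let $\psi$ be a unit vector and write $\la\cdot\ra_\psi$ for expectations in it. Since $W\le2N^2$ and $k\le1$, we may assume that $\la H\ra_\psi\le3\hbar N^2$. Then $\sum_r\|Y_r\psi\|^2\le3\hbar N^2$. Define $b\ge0$ by $b^2N^2=\sum_r\|B_r\psi\|^2$. Summing Lemma~\ref{L:sos} over $r$ gives
\begin{equation}\label{Hb}
\la H\ra_\psi\ge N^2\bigl(\hbar k+\tfrac12b^2-10\hbar^2\bigr).
\end{equation}

Let $(r,r')$ be an ordered pair of neighbors. Put $G_{rr'}:=Z_rX_{r'}$ if they are joined by a $z$-edge, and $G_{rr'}:=X_rZ_{r'}$ otherwise. If the edge has type $\alpha$, then $r'$ is not on the cycle of the other type through $r$, and so
\[
[Y_{r'},B_r]=\pm i\hbar K^\alpha_{rr'}G_{rr'} .
\]
The operator $G=G_{rr'}$ is self-adjoint and $\|G\|\le1$. By \eqref{comm} and \eqref{K}, its commutators with $Y_{r'}$ and $B_r$ have norm at most $C\hbar$. Thus
\begin{align*}
\tfrac14\hbar\la G^2\ra_\psi&\le\bigl|\la G[Y_{r'},B_r]\ra_\psi\bigr|
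\le\|Y_{r'}G\psi\|\,\|B_r\psi\|+\|B_rG\psi\|\,\|Y_{r'}\psi\|\\
&\le2\|Y_{r'}\psi\|\,\|B_r\psi\|+C\hbar\bigl(\|B_r\psi\|+\|Y_{r'}\psi\|\bigr).
\end{align*}
Since $Z_r^2(1-Z_{r'}^2)\le Z_r^2X_{r'}^2+Y_{r'}^2$, we have $w(Z_r,Z_{r'})\le G_{rr'}^2+G_{r'r}^2+Y_r^2+Y_{r'}^2$. Summing over the edges and applying the Cauchy--Schwarz inequality, we obtain
\[
\la W\ra_\psi\le CN^2\bigl(\hbar^{-1/2}b+\hbar^{1/2}\bigr).
\]
Combine this with \eqref{Hb} and use $\frac12b^2-C\kappa\hbar^{1/2}b\ge-\frac12C^2\kappa^2\hbar$.
\end{proof}

Next we show that the energy $\hbar k$ per site is nearly attained. In the POM it is nearly attained by many states, because each $z$-plaquette can be tilted away from the $x$-axis at a cost that is only quartic in the angle. Set $\nu:=\frac1{16}$ for the POM and $\nu:=0$ for the compass model.

\begin{prop}\label{P:trial}
For each $\varepsilon>0$ there are $c_\varepsilon>0$ and $S_\varepsilon,N_\varepsilon<\infty$ such that, for $S\ge S_\varepsilon$ and $N\ge N_\varepsilon$, there are at least $(c_\varepsilon S^\nu)^{N^2}$ orthonormal vectors $\Psi$ with $\la H\ra_\Psi\le\hbar N^2(k+\varepsilon)$. For the POM one can take $N_\varepsilon=4$.
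\end{prop}

\begin{proof}
Regard vectors as functions of the eigenvalues $z_r\in\hbar\{-S,\dots,S\}$ of the operators $Z_r$. For a single spin, with $\alpha_\pm:=\sqrt{1-z(z\pm\hbar)}$,
\[
2X\psi(z)=\alpha_-\psi(z-\hbar)+\alpha_+\psi(z+\hbar),\qquad
2iY\psi(z)=\alpha_-\psi(z-\hbar)-\alpha_+\psi(z+\hbar).
\]
Fix a finite set $\Lambda$ of sites, a real $\varphi\in C_c^\infty(\mathbb R^\Lambda)$ with $\int\varphi^2=1$ and support in $[-\rho,\rho]^\Lambda$, and $\gamma>0$. For $|t|\le\gamma\hbar^{1/4}$, let $\psi_t$ be the normalization of the function $z\mapsto\varphi(u)$, where $u_r:=(z_r-t)/\sqrt\hbar$. By Taylor's formula, $X_r$ and $Y_r$ map this function to
\[
\sqrt{1-z_r^2}\,\varphi(u)+O(\hbar)\qquad\text{and}\qquad i\sqrt\hbar\sqrt{1-z_r^2}\,\partial_r\varphi(u)+O(\hbar),
\]
respectively. The errors vanish outside a fixed bounded set of $u$, and on this set $1-\sqrt{1-z_r^2}\le2t^2+O(\hbar)$. The variables $u_r$ run over a grid of mesh $\sqrt\hbar$, so sums converge to integrals. Thus, as $S\to\infty$ and uniformly in $t$,
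\begin{gather}
\|(X_r-1)\psi_t\|^2\le\hbar\,(4\gamma^4+o(1)),\label{tr1}\\
\Bigl\la\sum_{r\in\Lambda}Y_r^2+Q(Z-t)\Bigr\ra_{\psi_t}=\hbar\int\bigl(|\nabla\varphi|^2+Q\varphi^2\bigr)+o(\hbar)\label{tr2}
\end{gather}
for any fixed quadratic form $Q\ge0$ on $\mathbb R^\Lambda$. The infimum over $\varphi$ of the last integral is the sum of the square roots of the eigenvalues of $Q$.

We take for $\Psi$ a tensor product of such vectors over a partition of $\T_N$. Since $\frac12(X_r-X_{r'})^2\le(X_r-1)^2+(X_{r'}-1)^2$, \eqref{tr1} shows that the $N^2$ $x$-edges contribute at most $\hbar N^2(8\gamma^4+o(1))$ to \eqref{H}. Choose $8\gamma^4=\varepsilon/4$.

For the POM, partition $\T_N$ into $z$-plaquettes and let $Q(u)=\frac12\sum_{\la r,r'\ra_z}(u_r-u_{r'})^2$, so that $Q(Z-t)=Q(Z)$. The infimum is $4k$; choose $\varphi$ that comes within $\varepsilon$ of it. On each plaquette separately, let $t$ be any multiple of $3\rho\sqrt\hbar$ with $|t|\le\gamma\hbar^{1/4}$. There are at least $\gamma S^{1/4}/(3\rho)$ such values, and the corresponding $\psi_t$ have disjoint supports. As there are $N^2/4$ plaquettes, the claim follows from \eqref{tr2}.

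For the compass model take $t=0$. Cut each column into segments of $m\in\{n,n+1\}$ sites, which is possible if $N\ge n^2$. On the edges between segments use $\frac12(Z_r-Z_{r'})^2\le Z_r^2+Z_{r'}^2$. This leads to $Q(u)=\frac12\sum_{i<m}(u_i-u_{i+1})^2+u_1^2+u_m^2$, with eigenvalues $1-\cos(\pi j/m)$ for $1\le j\le m$. The mean of their square roots tends to $2\sqrt2/\pi$. It is therefore at most $k+\varepsilon/4$ for large $n$ and $N$, and we conclude as before.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:energy}]
Combine Proposition \ref{P:zero} for $\kappa=0$ with Proposition \ref{P:trial}.
\end{proof}

\section{Technical ingredients}\label{s4}

In this section $J_1=J_2=1$, and $\la\cdot\ra$ stands for $\la\cdot\ra_{N,\beta}$.

\subsection{Chessboard estimates}

The edges of $\T_N$ fall into four perfect matchings, according to their direction and to the parity of the coordinate at which they start. For $e=\la r,r'\ra$ write $w_e:=w(Z_r,Z_{r'})$.

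\begin{lemma}\label{L:chess}
If $\mathcal M$ is one of the four matchings and $\Gamma\subset\mathcal M$, then
\[
\Bigl\la\prod_{e\in\Gamma}w_e\Bigr\ra\le\Bigl\la\prod_{e\in\mathcal M}w_e\Bigr\ra^{2|\Gamma|/N^2}.
\]
\end{lemma}

\begin{proof}
The matrices $X_r$ and $Z_r$ are real. For each reflection $\vartheta$ in a line between sites, $H=g+\vartheta g-\sum_ih_i\,\vartheta h_i$ with $g$ and $h_i$ real and supported on one half of the torus. The Gibbs state is therefore reflection positive \cite[Theorem 2.1]{FL}. The $N^2/2$ edges of $\mathcal M$ are $2\times1$ blocks that tile the torus. They are mapped to each other by such reflections, and there is an even number of them in each direction. As $w$ is symmetric, the claim is the chessboard estimate \cite[Theorem 2.2]{FL}, \cite[Theorem 4.1]{FILS} for these blocks.
\end{proof}

\subsection{Semiclassical calculations}

Let $H(\Omega)$ and $W(\Omega)$ be the functions obtained from \eqref{H} and \eqref{W} by replacing $(X_r,Y_r,Z_r)$ with a unit vector $\Omega_r\in\mathbb R^3$. With $d\Omega$ the uniform probability measure, put
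\[
I(\beta,a):=\int e^{-\beta H(\Omega)+aW(\Omega)}\,d\Omega .
\]
The Berezin--Lieb inequalities \cite{Berezin,Lieb} state that, for self-adjoint $O$, the normalized trace of $e^{-O}$ lies between the integrals of $e^{-O_-}$ and $e^{-O_+}$. Here $O_-$ and $O_+$ are the lower and upper coherent-state symbols of $O$. Symbols are linear and multiply over distinct sites. Both symbols of $X_r$, $Z_r$ and $Z_r^2$ are within $C\hbar$ of the corresponding classical monomial \cite{Lieb}. Hence, for $a\ge0$,
\begin{equation}\label{BL}
\bigl|\log\Tr e^{-\beta H+aW}-N^2\log(2S+1)-\log I(\beta,a)\bigr|\le C(\beta+a)\hbar N^2 .
\end{equation}

Keeping all $\Omega_r$ within $\beta^{-1/2}$ of the positive $x$-direction shows that $I(\beta,0)\ge(c/\beta)^{N^2}$ for $\beta\ge1$. The entropy $\beta\la H\ra+\log\Tr e^{-\beta H}$ is at most $N^2\log(2S+1)$. So \eqref{BL} yields
\begin{equation}\label{en}
N^{-2}\la H\ra\le C(\beta^{-1}\log\beta+\hbar),\qquad\beta\ge2 .
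\end{equation}
By the variational principle, the same bound holds for the density of $H$ in every equilibrium state.

We also need the exact power of $\beta$ in $I(\beta,a)$.

\begin{lemma}\label{L:class}
There is $c_0\in(0,1)$ such that the following holds for $\beta\ge1$ and $N\ge\log\beta$. For the POM and $0\le a\le c_0\log\beta$,
\[
(c\,\beta^{-15/16})^{N^2}\le I(\beta,0)\le I(\beta,a)\le(C\beta^{-15/16})^{N^2}.
\]
For the compass model, $I(\beta,0)\le(C/\beta)^{N^2}$.
\end{lemma}

\begin{proof}
\emph{Lower bound.} Require $\Omega_r^x>0$ and $|\Omega^y_r|\le\frac14\beta^{-1/2}$ at all sites. On each $z$-plaquette, require $|\Omega^z_r|\le\frac14\beta^{-1/4}$ at one site, and require the other three values of $\Omega^z$ to be within $\frac14\beta^{-1/2}$ of this one. Then $1-\Omega^x_r\le C\beta^{-1/2}$ everywhere, so $\beta H(\Omega)\le CN^2$. This set has measure at least $c^{N^2}\beta^{-N^2/2}(\beta^{-1/4-3/2})^{N^2/4}$, as required.

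\emph{Upper bound.} Write $\Omega_r=(\sqrt{1-y_r^2}\cos\theta_r,\ y_r,\ \sqrt{1-y_r^2}\sin\theta_r)$. The measure becomes $\prod_r dy_r\,d\theta_r/4\pi$. Put $p_r:=\sin^2\theta_r$, $\tau_r:=p_r(1-p_r)$ and
\[
H_0:=\sum_{\la r,r'\ra_x}(\cos\theta_r-\cos\theta_{r'})^2+\sum_{\la r,r'\ra_z}(\sin\theta_r-\sin\theta_{r'})^2 .
\]
Replacing $\sqrt{1-y_r^2}$ by $1$ changes a component by at most $y_r^2$. Hence $\sum_ry_r^2+H_0\le CH(\Omega)$. Moreover $\sum_{\la r,r'\ra}(p_r-p_{r'})^2\le4H_0$ and $w(\sin\theta_r,\sin\theta_{r'})=\tau_r+\tau_{r'}+(p_r-p_{r'})^2$. It follows that $W(\Omega)\le4\sum_r\tau_r+CH(\Omega)$. For small $c_0$ we thus have, with an absolute constant $c_1>0$,
\begin{equation}\label{cl1}
-\beta H(\Omega)+aW(\Omega)\le-c_1\beta\sum_ry_r^2-2c_1\beta H_0+4a\sum_r\tau_r .
\end{equation}

Consider the POM and set $\eta:=\beta^{-1/4}$. For an $x$-plaquette $P$, let $r$ be its corner with even coordinates and $r'$ its corner with odd coordinates, and define
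\[
g_P:=(|\cos\theta_r|+\eta)(|\sin\theta_{r'}|+\eta),\qquad d_P:=\max_{s,s'\in P}|p_s-p_{s'}|,\qquad\tau_P:=\max_{s\in P}\tau_s .
\]
Then $\sum_Pd_P^2\le8H_0$. For $s\in P$ we have $|\cos\theta_s|\le|\cos\theta_r|+\sqrt{d_P}$ and $|\sin\theta_s|\le|\sin\theta_{r'}|+\sqrt{d_P}$. Consequently
\[
\sqrt{\tau_s}+\eta\le(|\cos\theta_s|+\eta)(|\sin\theta_s|+\eta)\le g_P\bigl(1+\sqrt{d_P}/\eta\bigr)^2 .
\]
Since $\beta d_P^2=(\sqrt{d_P}/\eta)^4$, this gives $e^{-c_1\beta d_P^2/8}\le Cg_P/(\sqrt{\tau_P}+\eta)$.

Next, $e^{16a\tau}/(\sqrt\tau+\eta)\le4/\eta$ for $0\le\tau\le\frac14$. This is clear if $16a\tau\le1$. Otherwise the left side is at most $4\sqrt a\,e^{4a}\le4e^{5a}$, which is at most $4/\eta$ if $c_0\le\frac1{20}$. Multiplying over the $N^2/4$ $x$-plaquettes, we obtain
\begin{equation}\label{cl2}
\exp\Bigl(-c_1\beta H_0+4a\sum_r\tau_r\Bigr)\le(C\beta^{1/16})^{N^2}\prod_Pg_P .
\end{equation}

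The integral over the $y_r$ contributes at most $(C\beta^{-1/2})^{N^2}$. By \eqref{cl1} and \eqref{cl2}, it remains to prove that
\begin{equation}\label{cl3}
\int e^{-c_1\beta H_0}\prod_Pg_P\,\prod_rd\theta_r\le(C\beta^{-1/2})^{N^2}.
\end{equation}
Keep in $H_0$ only the edges from $r$ to $r-e_1$ and $r-e_2$, for $1\le r_1,r_2\le N-1$. Integrate over these $\theta_r$ in decreasing order of $r_1+r_2$. Each integral is at most $C\beta^{-1/2}$, uniformly in the remaining variables, for the following reasons.

If $r_1+r_2$ is odd, the two edges have different types. One of $|\sin\theta|$ and $|\cos\theta|$ is at least $1/\sqrt2$ at each $\theta$, so we may change variables to $\cos\theta$ or to $\sin\theta$. If $r_1$ and $r_2$ are odd, both edges are $x$-edges, and the integral is at most
\[
\sup_u\int(|\sin\theta|+\eta)\,e^{-c_1\beta(\cos\theta-u)^2}d\theta .
\]
The region $|\sin\theta|\ge\eta$ contributes at most $C\beta^{-1/2}$ by a change of variables, and the rest contributes at most $C\eta^2=C\beta^{-1/2}$. If $r_1$ and $r_2$ are even, the same applies with sine and cosine exchanged.

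The other $2N-1$ integrals are each at most $4\pi$. This loses a factor at most $C^N\beta^N\le C^{N^2}$, and \eqref{cl3} follows.

In the compass model the two retained edges at a site always have different types. So \eqref{cl3} holds without the factors $g_P$, and we conclude by \eqref{cl1} with $a=0$.
\end{proof}

\subsection{Exponential moments}

The Golden--Thompson inequality bounds a perturbed partition function from above by an exponential moment. We need a bound in the other direction. It takes the place of the exponential localization of Fr\"ohlich and Lieb \cite{FL}, and its proof adapts the conjugation by exponential weights of Combes and Thomas \cite{CT}.

\begin{lemma}\label{L:loc}
Let $F$ be a real function of $(Z_r)$ that changes by at most $16\hbar$ when two of its arguments change by $\pm\hbar$. Then for $0<T\le\beta<\infty$ and $0\le a\le1/\hbar$,
\[
\log\la e^{aF}\ra\le\frac T\beta\log\frac{\Tr e^{-\beta(H-(a/T)F)}}{\Tr e^{-\beta H}}+CTa^2\hbar^2N^2 .
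\]
\end{lemma}

Both $W$ and $\sum_{\la r,r'\ra_z}Z_rZ_{r'}$ satisfy the hypothesis.

\begin{proof}
Let $H_u:=e^{uF}He^{-uF}$, and write its Hermitian part as $H+E_u$. In the joint eigenbasis of the $Z_r$,
\[
E_u(z,z')=H(z,z')\,\bigl[\cosh\bigl(u(F(z)-F(z'))\bigr)-1\bigr].
\]
By \eqref{ham}, the off-diagonal entries of $H$ come only from the terms $X_rX_{r'}$. Each such term has at most four nonzero entries per row, of modulus at most one. Bounding the norm by the largest row sum, we get $\|E_u\|\le Ca^2\hbar^2N^2$ for $0\le u\le a$.

Put $\lambda:=a/T$, $h:=T/(2n)$ and $u_j:=j\lambda h$. Then
\[
e^{aF/2}e^{-\beta H/2}=L_n\cdots L_1\,e^{-(\beta-T)H/2},\qquad L_j:=e^{u_jF}e^{-hH}e^{-u_{j-1}F}.
\]
Let $n\to\infty$ with all other parameters fixed. Uniformly in $j$ we have $L_j=1-h(H_{u_{j-1}}-\lambda F)+O(h^2)$, and so
\[
L_j^*L_j=\exp\bigl(-2h(H+E_{u_{j-1}}-\lambda F)+O(h^2)\bigr)
\]
with a Hermitian error term. The Schatten norm of order $\beta/h$ therefore satisfies
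\[
\|L_j\|_{\beta/h}^{\beta/h}=\Tr(L_j^*L_j)^{\beta/2h}\le e^{C\beta a^2\hbar^2N^2+O(h)}\,\Tr e^{-\beta(H-\lambda F)} .
\]
Since $\frac12=n\frac h\beta+\frac{\beta-T}{2\beta}$, H\"older's inequality for Schatten norms gives
\[
\Tr(e^{aF}e^{-\beta H})=\|e^{aF/2}e^{-\beta H/2}\|_2^2\le\prod_{j=1}^n\|L_j\|_{\beta/h}^2\,\bigl(\Tr e^{-\beta H}\bigr)^{1-T/\beta}.
\]
Insert the previous bound and let $n\to\infty$.
\end{proof}

We now come to the key estimate.

\begin{prop}\label{P:moment}
For each $a\ge1$ there are $\beta_0,S_0<\infty$ such that
\[
\la e^{aW}\ra_{N,\beta}\le e^{N^2}
\]
whenever $S\ge S_0$, $N\ge N_0(a,S)$, and $\beta_0\le\beta\le\infty$ for the POM or $\beta_0S\le\beta\le\infty$ for the compass model.
\end{prop}

\begin{proof}
As $N_0$ will not depend on $\beta$, we may assume $\beta<\infty$. We shall choose $\kappa\in(0,\frac12]$, then $M\ge a/\kappa$, and then $\beta_0$ and $S_0$. We take $N\ge\log(M/\hbar)$, and $N\ge N_\varepsilon$ for $\varepsilon=\kappa^2$.

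\emph{The quantum regime $\beta\hbar\ge M$.} Here $\beta\hbar\ge2$, so
\[
\beta(H-\kappa\hbar W)=H/\hbar+(\beta-1/\hbar)(H-\kappa'\hbar W)\quad\text{with}\quad0\le\kappa'\le2\kappa .
\]
By \eqref{BL} and Lemma~\ref{L:class}, $\Tr e^{-H/\hbar}\le(CS^\nu)^{N^2}$. Proposition~\ref{P:zero} bounds the second term from below by a constant. Hence
\[
N^{-2}\log\Tr e^{-\beta(H-\kappa\hbar W)}\le\nu\log S+C-\beta\hbar\,(k-C\kappa^2-C\hbar^{1/2}).
\]
On the other hand, $\Tr e^{-\beta H}\ge\sum_\Psi e^{-\beta\la H\ra_\Psi}$ for any orthonormal family. Proposition~\ref{P:trial} with $\varepsilon=\kappa^2$ gives
\[
N^{-2}\log\Tr e^{-\beta H}\ge\nu\log S-C_\kappa-\beta\hbar\,(k+\kappa^2).
\]
The terms $\nu\log S$ and $\beta\hbar k$ cancel in the difference. Apply Lemma~\ref{L:loc} with $F=W$ and $T=a/(\kappa\hbar)\le\beta$ to get
\[
N^{-2}\log\la e^{aW}\ra\le Ca\kappa+\frac{aC_\kappa}{\kappa M}+\frac{C(a\hbar^{1/2}+a^3\hbar)}\kappa .
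\]
Each of the three terms is at most $\frac13$ if we take $\kappa$ small, then $M$ large, and then $S_0$ large. Since $S\hbar\ge\frac12$, this settles the compass model with $\beta_0=2M$.

\emph{The thermal regime $\beta\hbar<M$, for the POM.} Let $a\le a'\le\min(c_0\log\beta,1/\hbar)$. Apply Lemma~\ref{L:loc} with $T=\beta$ and exponent $a'$, and estimate both traces by \eqref{BL} and Lemma~\ref{L:class}. The powers of $\beta$ cancel, and we obtain
\[
N^{-2}\log\la e^{a'W}\ra\le C_1(1+M)+CMa'^2\hbar
\]
with an absolute constant $C_1$. Take $a':=a\,[C_1(1+M)+1]$ and $\beta_0:=e^{a'/c_0}$. Increase $S_0$ so that $a'\hbar\le1$ and $CMa'^2\hbar\le1$. By Jensen's inequality, $\la e^{aW}\ra\le\la e^{a'W}\ra^{a/a'}\le e^{N^2}$.
\end{proof}

\subsection{Good and bad edges}

The operators $Z_r$ commute, so the Gibbs state gives them a joint law. Given their values $(z_r)$, draw independent labels $\sigma_r\in\{0,1\}$ with $\sigma_r=1$ having probability $z_r^2$. Denote the resulting probability by $\PP$. Given $(z_r)$, two distinct sites have different labels with probability $w(z_r,z_{r'})$. Call an edge \emph{bad} if its endpoints have different labels, and let $\mathcal B$ be the set of bad edges.

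\begin{lemma}\label{L:bad}
Let $q\in(0,\frac16]$ and $a:=e^2q^{-4}$. Under the conditions of Proposition~\ref{P:moment}, $\PP(\Gamma\subset\mathcal B)\le q^{|\Gamma|}$ for every set $\Gamma$ of edges.
\end{lemma}

\begin{proof}
Some matching $\mathcal M$ contains at least a quarter of $\Gamma$. Its edges are disjoint, so $\PP(\Gamma\subset\mathcal B)\le\la\prod_{e\in\Gamma\cap\mathcal M}w_e\ra$. From $w_e\le a^{-1}e^{aw_e}$ we get
\[
\Bigl\la\prod_{e\in\mathcal M}w_e\Bigr\ra\le a^{-N^2/2}\la e^{aW}\ra\le(q^4)^{N^2/2}.
\]
Now apply Lemma~\ref{L:chess}.
\end{proof}

We shall use the Peierls argument in the following local form.

\begin{lemma}\label{L:peierls}
Let $r,r'\in\T_N$ be at graph distance $n\ge1$. There is a family $\mathcal C(r,r')$ of sets of edges, all within distance $2n+1$ of $r$, with the following properties. If $\sigma_r\ne\sigma_{r'}$, then $\gamma\subset\mathcal B$ for some $\gamma\in\mathcal C(r,r')$. Moreover, $\sum_{\gamma\in\mathcal C(r,r')}q^{|\gamma|}\le8q$ for $q\le\frac16$.
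\end{lemma}

\begin{proof}
Identify edges with their duals. Let $b_1,\dots,b_n$ be the edges of a shortest path from $r$ to $r'$, and put $n_j:=\min(j,n+1-j)$. Let $\mathcal C(r,r')$ consist of the dual paths that start with some $b_j$ and have exactly $n_j$ edges, all distinct. The sum is then at most $2\sum_{m\ge1}2\cdot3^{m-1}q^m\le8q$.

The set $\mathcal B$ has even degree at every dual vertex, so it is an edge-disjoint union of simple dual cycles. If $\sigma_r\ne\sigma_{r'}$, one of these cycles contains an odd number of the $b_j$. It suffices to show that its length is at least $n_j$ for one of them. If the cycle is not contractible, its length is at least $N\ge n$. Otherwise, lift the path and the cycle to the plane. Some lift of the cycle crosses the path an odd number of times, and hence surrounds one of its endpoints. If it crosses at $b_j$, it contains a point at $\ell^1$-distance at least $n_j-\frac12$ from this endpoint. Its length is thus at least $2n_j-1\ge n_j$.
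\end{proof}

\section{Proofs of main results}\label{s5}

Fix $q\in(0,\frac16]$, to be chosen small in terms of $\delta$. Take $\beta_0$, $S_0$ and $N_0$ so large that Lemma~\ref{L:bad} applies and that the right side of \eqref{en} is at most $q$. Nothing below distinguishes the two models, so Theorem~\ref{T:compass} is proved along with the other two.

\subsection{Order on the torus}

\begin{proof}[Proof of Theorem \ref{T:main}]
By Lemmas \ref{L:bad} and \ref{L:peierls}, for $r\ne r'$,
\begin{equation}\label{two}
\la Z_r^2(1-Z_{r'}^2)\ra\le\PP(\sigma_r\ne\sigma_{r'})\le8q .
\end{equation}
By the symmetries, $\la Y_r^2\ra\le N^{-2}\la H\ra\le q$ and $\la X_r^2\ra=\la Z_r^2\ra\ge\frac12(1-q)$. Hence $\la Z_r^2Z_{r'}^2\ra\ge\frac12-9q$, and the exchange symmetry gives the same bound for $X$. Finally, $X_{r'}^2\le1-Z_{r'}^2$ implies $\la X_{r'}^2Z_r^2\ra\le8q$. This proves \eqref{lro1} and \eqref{lro2} if $9q\le\delta$.
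\end{proof}

\subsection{The phase transition}

\begin{proof}[Proof of Theorem \ref{T:phases}]
Put $\delta':=\delta/4$. For a periodic state $\omega$, write $\bar\omega$ for the average of an expectation over the four sites $r$ of a unit square.

(1) Let $m:=N^{-2}\sum_rZ_r^2\in[0,1]$ and
\[
F:=\sum_{\la r,r'\ra_z}Z_rZ_{r'}=N^2m-\sum_r\zeta_r^2 .
\]
At $J_1=J_2=1$ we have $\la m\ra\ge\frac12(1-q)$ and $\la\sum_r\zeta_r^2\ra\le qN^2$. By \eqref{two}, also $\la m(1-m)\ra\le8q+N^{-2}$. The first bound gives $\PP(m>\delta'/2)\ge\frac12(1-q-\delta')$. Markov's inequality, applied to the other two, then shows that
\[
\PP\bigl(F\ge(1-\delta')N^2\bigr)\ge\tfrac12(1-q-\delta')-C(q+N^{-2})/\delta'\ge\tfrac14
\]
for $q$ small and $N$ large. Lemma~\ref{L:loc} with $T=1$ and $a=\lambda\le1/\hbar$ now gives
\[
(1-\delta')\lambda N^2-\log4\le\frac1\beta\log\frac{\Tr e^{-\beta\mathcal H_N(1,1+\lambda)}}{\Tr e^{-\beta\mathcal H_N(1,1)}}+C\lambda^2\hbar^2N^2 .
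\]
If $\beta=\infty$, pass to that limit at fixed $N$. Letting $N\to\infty$, we get $f(1,1)-f(1,1+\lambda)\ge(1-\delta')\lambda-C\lambda^2$ for small $\lambda$. By concavity the quadratic term can be dropped, and
\begin{equation}\label{cusp}
f(1+\lambda,1)=f(1,1+\lambda)\le f(1,1)-(1-\delta')\lambda\qquad\text{for all }\lambda\ge0 .
\end{equation}
The equality comes from the exchange symmetry. The bound $f(1+\lambda,1+\lambda)\ge f(1,1)-\lambda$ holds because $\mathcal H_N(1,1)\ge-N^2$. If $f$ were differentiable at $(1,1)$, these inequalities would give $2(1-\delta')\le1$, which is false.

(2) Let $\omega$ be an equilibrium state at $(1+\lambda,1)$ with $\lambda>0$. Use it as a trial state at $(1,1)$. Since $X_rX_{r'}\le\frac12(X_r^2+X_{r'}^2)$, we get
\[
f(1,1)\le f(1+\lambda,1)+\lambda\,\bar\omega(X_r^2).
\]
By \eqref{cusp}, $\bar\omega(X_r^2)\ge1-\delta'$, and so $\omega$ is $x$-ordered. The same argument on the torus gives $\liminf_N\la X_r^2\ra_{N,\beta}\ge1-\delta'$. This expectation does not depend on $r$, and $X_r^2X_{r'}^2\ge X_r^2+X_{r'}^2-1$. The case $J_2>J_1$ follows by the exchange symmetry.

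(3) Letting $\lambda\downarrow0$ in (2) along a subsequence, we obtain an equilibrium state at $(1,1)$ with $\bar\omega(X_r^2)\ge1-\delta'$. The maximum of $\bar\omega(X_r^2)$ over all equilibrium states is attained at an extreme point, which is thus ergodic and $x$-ordered. The exchange symmetry provides a $z$-ordered one.

Now let $\beta<\infty$. We use a forbidden-gap argument in the spirit of \cite{BK2}. Fix $v\in\mathbb Z^2\setminus\{0\}$ and put $W_v:=\sum_rw(Z_r,Z_{r+v})$. We claim that for large $N$ and $t\in(0,1]$,
\begin{equation}\label{gap}
\log\la e^{tW_v}\ra\le N^2(8qt+C_vt^2).
\end{equation}
Let $\chi_r$ be the number of $\gamma\in\mathcal C(r,r+v)$ with $\gamma\subset\mathcal B$, and let $U_r:=1+(e^t-1)\chi_r$. Given $(z_r)$, the mean of $\sum_r1_{\{\sigma_r\ne\sigma_{r+v}\}}$ is $W_v$. So Jensen's inequality and Lemma~\ref{L:peierls} give $\la e^{tW_v}\ra\le\mathbb E\prod_rU_r$.

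This product is a combination, with nonnegative coefficients, of indicators of events $\{\Gamma\subset\mathcal B\}$. By Lemma~\ref{L:bad}, its mean can only increase if we declare the edges bad independently with probability $q$. Write $\mathbb E_q$ for this new expectation. We have $\chi_r\le C_v$ and $\mathbb E_q\chi_r\le8q$. The sites can be split into $n_v$ classes, with $n_v$ independent of $N$, so that the $\chi_r$ within a class depend on disjoint sets of edges. H\"older's inequality yields
\[
\mathbb E_q\prod_rU_r\le\prod_r\bigl(\mathbb E_qU_r^{n_v}\bigr)^{1/n_v}\le e^{N^2(8qt+C_vt^2)},
\]
which proves \eqref{gap}.

Let $\omega$ be an ergodic equilibrium state. By the variational principle, the Golden--Thompson inequality and \eqref{gap},
\[
t\,\bar\omega\bigl(w(Z_r,Z_{r+v})\bigr)\le\lim_{N\to\infty}N^{-2}\log\frac{\Tr e^{-\beta H+tW_v}}{\Tr e^{-\beta H}}\le8qt+C_vt^2 .
\]
Letting $t\downarrow0$, we get $\bar\omega(w(Z_r,Z_{r+v}))\le8q$ for every $v\neq0$. Average over $v$ in a large box. By ergodicity the left side tends to $2\mu(1-\mu)$, where $\mu:=\bar\omega(Z_r^2)$. Hence $\mu\ge1-8q$ or $\mu\le8q$. In the second case $\bar\omega(X_r^2)\ge1-9q$, because $\bar\omega(Y_r^2)\le q$ by \eqref{en}. It remains to take $9q\le\delta'$.
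\end{proof}

\section{Concluding remarks}\label{s6}

\subsection{Plaquette energies}

Wenzel and Janke \cite{WJ} observed a N\'eel pattern in the plaquette energies. Biskup and Koteck\'y \cite{BK} traced it to OLRO. They suggested that it may disappear if the energy of a plaquette is normalized to be the sum of the squared differences of the coupled components along its edges. In the quantum ground state a pattern remains, on the scale $\hbar$.

To see this, take the POM at $J_1=J_2=1$ and an $x$-ordered equilibrium state $\omega$ at $\beta=\infty$. Below, $o(1)$ refers to the limit $\delta\to0$, $S\to\infty$. Let $y:=\bar\omega(Y_r^2)^{1/2}$ and $z:=\bar\omega(\zeta_r^2)^{1/2}$. By Theorem~\ref{T:energy},
\[
y^2+z^2+\bar\omega(\xi_r^2)=\hbar\,(k+o(1)).
\]
The identities $[Y_r,X_r\zeta_r]=i\hbar(kX_r^2-Z_r\zeta_r)$ and $(X_r\zeta_r)^*=X_r\zeta_r+i\hbar kY_r$, together with the Cauchy--Schwarz inequality, give $2yz\ge\hbar(k-o(1))$. Hence $\bar\omega(\xi_r^2)=o(\hbar)$ and $z^2=\hbar(k/2+o(1))$. The normalized energy is $8z^2$ on a $z$-plaquette and $8\bar\omega(\xi_r^2)$ on an $x$-plaquette. It thus alternates between $(2+\sqrt2+o(1))\hbar$ and $o(\hbar)$.

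\subsection{Open questions}

Our threshold $S_0$ is large, and we have not computed it. The case $S=\frac12$ is not covered. There $X_r^2$ and $Z_r^2$ are constants, so even the order parameter has to be changed.

For the compass model, the range $\sqrt S\lesssim\beta\lesssim S$ lies between \cite{BCS} and Theorem~\ref{T:compass}. That model has no quartic soft modes, so treating this range would require the spin-wave free energy to higher accuracy than Lemma~\ref{L:class} and \eqref{BL} provide.

Finally, we have proved the dichotomy in Theorem~\ref{T:phases}(3) only at positive temperature, and we have not shown that the $x$-ordered equilibrium state is unique.

\end{document}
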